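\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\title{An elementary solution of the Deligne-Simpson problem\\
for generic eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{rems}[tm]{Remarks}
\newtheorem{defi}[tm]{Definition}
\newcommand{\CC}{{\bf C}}
\newcommand{\GG}{{\bf G}}
\newcommand{\va}{{\bf a}}
\newcommand{\vb}{{\bf b}}
\newcommand{\eop}{\hfill$\Box$\medskip}
\begin{document}
\maketitle

\begin{abstract}
The Deligne-Simpson problem asks which conjugacy classes contain an
irreducible tuple of matrices with product $I$, or with sum $0$. For generic
eigenvalues V.P.~Kostov answered it by an algorithm on Jordan normal forms.
We prove his criterion by one elementary argument which serves for sums and
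for products, and which needs no coprimality assumption.

The tuple $X_1,\ldots ,X_k$ is replaced by the single polynomial
$\det (yI-\prod _j(uI+vX_j))$. The conditions on this polynomial are linear,
and a step of the algorithm becomes an exchange of two variables. Neither
differential equations nor quivers, root systems or vector bundles are used.

\medskip
{\bf Key words:} generic eigenvalues, Jordan normal form, spectral polynomial.

{\bf AMS classification index:} 15A24, 15A30, 15A54
\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{The problem and generic eigenvalues}

Let $C_1,\ldots ,C_k$ be conjugacy classes of complex $n\times n$-matrices,
$n\geq 2$. The {\em Deligne-Simpson problem (DSP)} is {\em solvable} for
them if there are matrices $X_j\in C_j$, with no common invariant subspace
other than $0$ and $\CC ^n$, such that
\[ X_1\cdots X_k=I~~\mbox{(multiplicative version)},\qquad
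X_1+\cdots +X_k=0~~\mbox{(additive version)}.\]
We always suppose that the product of all $kn$ eigenvalues is $1$ (resp.\
that their sum is $0$). The eigenvalues are {\em generic} if, for $0<q<n$,
it is impossible to select $q$ eigenvalues of each class, counted with
multiplicity, so that the selected ones have product $1$ (resp.\ sum $0$).
A proper invariant subspace would provide such a selection. So for generic
eigenvalues every solution of the equation is irreducible.

\subsection{The quantities $r_j$ and the map $\Psi$}

Let $J_j$ be the Jordan normal form of $C_j$, i.e.\ the sizes of its Jordan
blocks grouped by eigenvalue. Let $n-r_j$ be the largest number of blocks of
$J_j$ sharing an eigenvalue. Consider the conditions
\[ (\beta _n):~~r_1+\cdots +r_k-r_j\geq n~~\mbox{for all }j,\qquad \qquad
(\omega _n):~~r_1+\cdots +r_k\geq 2n.\]
Kostov's map $\Psi$ is defined when $n>1$, $(\beta _n)$ holds and
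$(\omega _n)$ fails. Put $n_1=r_1+\cdots +r_k-n<n$. In each $J_j$ take an
eigenvalue with $n-r_j$ blocks, and shorten by one the $n-n_1$ shortest of
these blocks. The result is a $k$-tuple of Jordan normal forms of size $n_1$.
Repeating this until $\Psi$ is no longer defined, we obtain sizes
$n=n_0>n_1>\cdots >n_s\geq 1$.

\subsection{Formulation of the result}

\begin{tm}\label{main}
Let the eigenvalues be generic. In either version the DSP is solvable exactly
when

{\em i)} the given Jordan normal forms satisfy $(\beta _n)$, and

{\em ii)} $n_s=1$, or the last $k$-tuple of Jordan normal forms satisfies
$(\omega _{n_s})$.
\end{tm}

If $k\leq 2$, then the matrices commute and $(\beta _n)$ fails, so the
theorem is trivial. From now on $k\geq 3$.

\begin{rems}
{\em 1) The problem was posed by P.~Deligne and first studied by C.~Simpson
\cite{Si}. The criterion is due to Kostov \cite[Theorem 17]{Ko}, who assumes
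that the multiplicities of the eigenvalues have no common divisor. In
\cite[Theorem 19]{Ko} he weakens this to the same assumption on the numbers
of Jordan blocks of each size and eigenvalue. Theorem~\ref{main} contains
both statements. We do not consider the weak version of the problem
(trivial centralizers, arbitrary eigenvalues), which is also studied in
\cite{Ko}.

2) Only the proof given here is new. W.~Crawley-Boevey solved the additive
problem in \cite{CB1} by means of quiver representations and Kac's theorem.
He solved the generic multiplicative problem in \cite{CB2}, using parabolic
bundles, tubular algebras, logarithmic connections, the Riemann-Hilbert
correspondence and middle convolution. For arbitrary eigenvalues see
\cite{CBS}, \cite{CBH}, \cite{Sh}, \cite{He}. Under Kostov's assumption this
route can be shortened. One still has to produce indecomposable systems of
flags, lift them to additive solutions, pass to monodromy, pass from closures
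of classes to the classes, and construct middle convolution. The proof below
takes from outside only linear algebra, unique factorization, the
Nullstellensatz and, for the necessity alone, the implicit function theorem.

3) The closest earlier work is by E.~Rains \cite{Ra1}, \cite{Ra2}. He
translates the additive problem, and the multiplicative one for $k=3,4$, into
questions on sheaves on rational surfaces, and obtains reflections by changing
the ruling of the surface. In \cite{Ra2} he observes that no such translation
is apparent for more general multiplicative problems. We reach all $k$ by
multiplying the pencils $uI+vX_j$, and by separating the factors again
according to their spectra, as one does for matrix polynomials \cite{GLR}.

4) Several other ideas are borrowed. Section~\ref{reflection} imitates
N.~Katz's middle convolution \cite{Ka}, \cite{DR}. Lemma~\ref{matrices} is a
variant of the spectral correspondence \cite{BNR}. Simplifying a linear system
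of curves by Cremona transformations is classical, see \cite{Ha}. Spectral
curves of Higgs bundles give sufficient conditions for the DSP in \cite{We}
and \cite{LL}, and interpolation is used to construct scalar fuchsian
equations in \cite{Os}. The use of dual partitions and the deformation in
Section~\ref{necessity} come from \cite{Ko}. Whatever we need of all this is
proved below.}
\end{rems}

\subsection{Plan of the paper}

In Section~\ref{spectral} we define spectral polynomials and attach one to
every solution of the matrix equation. In Section~\ref{reflection} we show
that they can be carried along a step of the algorithm. In
Section~\ref{sufficiency} we construct one under condition $(\omega _n)$ and
recover matrices from it, which gives the sufficiency.
Section~\ref{necessity} contains the necessity. We write $a_+=\max (a,0)$.

\section{Spectral polynomials}\label{spectral}
\subsection{The columns of a conjugacy class}\label{columns}

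Draw the Jordan blocks of a matrix $X$ with eigenvalue $\xi$ as the rows of a
Young diagram. Its $l$-th column has height
$\dim \ker (X-\xi I)^l-\dim \ker (X-\xi I)^{l-1}$. Let $(\xi _i,m_i)$ run
over the eigenvalues and heights of all columns of all these diagrams. Thus
$\sum m_i=n$, and the $\xi _i$ need not be distinct. We use three facts.

a) The matrix $X$ is conjugate to a block upper-triangular one with diagonal
blocks $\xi _iI_{m_i}$. (Use the above kernels.)

b) The invariant factors of $xI+X$ are $\prod _{m_i>t}(x+\xi _i)$,
$0\leq t<n$. Therefore its minors of order $n-t$ are divisible by
$\prod _i(x+\xi _i)^{(m_i-t)_+}$.

c) The greatest height in $J_j$ is $n-r_j$. The map $\Psi$ replaces one such
height by $n_1-r_j$ and keeps the others. Indeed, shortening all rows of the
chosen diagram deletes its first column, and restoring the $n_1-r_j$ longest
rows inserts a column of that height.

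\subsection{Data and relations}

Let $\GG$ be the group $\CC ^*$ in the multiplicative version and $\CC$ in
the additive one. {\em Formulas between elements of $\GG$ are always written
multiplicatively}: in the additive version $\xi \eta$, $\xi ^m$, $1$ stand for
$\xi +\eta$, $m\xi$, $0$. We allow any $c\in \GG$ on the right-hand side of
the equation:
\begin{equation}\label{eq}
X_1\cdots X_k=cI,\qquad \mbox{resp.}\qquad X_1+\cdots +X_k=cI.
\end{equation}
Introduce the binary forms
\[ h=uv,~~\ell =u^k+cv^k,\qquad \mbox{resp.}\qquad
h=v^2,~~\ell =u^k+cu^{k-1}v.\]
In both versions (\ref{eq}) says that
\begin{equation}\label{pencil}
(uI+vX_1)\cdots (uI+vX_k)\equiv \ell I\pmod h.
\end{equation}

\begin{defi}
{\em Fix $c$ and finitely many elements $\xi _1,\xi _2,\ldots$ of $\GG$. A
{\em vector} is a family of integers $e=(e_0;e_1,e_2,\ldots )$ with
$\sum _{i\geq 1}e_i=ke_0$. Its {\em value} is
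$c^{-e_0}\prod \xi _i^{e_i}\in \GG$. A vector of value $1$ is a
{\em relation}. A {\em datum} $D$ of size $n\geq 1$ consists of $c$, the
$\xi _i$, and a relation $m=(n;m_1,m_2,\ldots )$ with $0\leq m_i\leq n$.}
\end{defi}

For a datum we put
\[ L_i=u+\xi _iv,\qquad Q_t=\prod _iL_i^{(m_i-t)_+}.\]
The forms $L_i$ and $\ell$ are prime to $h$. For a non-zero vector $e$ with
non-negative entries,
\begin{equation}\label{rel}
e\mbox{ is a relation}\quad \Longleftrightarrow \quad
\prod L_i^{e_i}\equiv \ell ^{e_0}\pmod h.
\end{equation}

The columns of $C_1,\ldots ,C_k$, taken together, form a datum with $c=1$.
Its indices fall into groups $I_1,\ldots ,I_k$, one for each class. When such
groups are given, a vector is {\em balanced} if $\sum _{i\in I_j}e_i=e_0$ for
all $j$. Genericity means that there is no balanced relation satisfying
\begin{equation}\label{small}
0<e_0<n,\qquad 0\leq e_i\leq m_i~~\mbox{for all }i\geq 1.
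\end{equation}

\subsection{The polynomial of a tuple of matrices}

Say that a power series $\sum g_ty^t$, $g_t\in \CC [u,v]$, has
{\em multiplicities $a_i\geq 0$ at the linear forms $L_i$} if
$\prod _iL_i^{(a_i-t)_+}$ divides $g_t$ for every $t$. The forms may repeat.

\begin{lm}\label{mult}
1) If two series have multiplicities $a_i$ and $b_i$ at the $L_i$, then their
product has multiplicities $a_i+b_i$.

2) Let $H_0$, $H_1$ be constant $2\times 2$-matrices, $H_0$ invertible.
Substituting $(H_0+yH_1)\va$ for $\va =(u,v)$ turns a series with
multiplicities $a_i$ at the $L_i$ into one with multiplicities $a_i$ at the
$L_i\circ H_0$.
\end{lm}

{\em Proof:} Part 1) follows from $(a-t)_++(b-t')_+\geq (a+b-t-t')_+$. In 2),
the term $g_ty^t$ becomes a multiple of
$y^t\prod (L_i\circ H_0+yL_i\circ H_1)^{(a_i-t)_+}$. Here $y$ has
multiplicity $1$ at all the forms $L_i\circ H_0$. The $i$-th bracket has
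multiplicity $1$ at the $i$-th form and $0$ at the others. Now apply 1).\eop

\begin{defi}
{\em Give $u$, $v$, $y$ the degrees $1$, $1$, $k$. A {\em spectral
polynomial} of a datum is a homogeneous polynomial
$f=\sum _{t=0}^np_t(u,v)y^t$ of degree $kn$, with $p_n=1$, such that

(S1) $f$ has multiplicities $m_i$ at the $L_i$, i.e.\ $Q_t$ divides $p_t$ for
all $t$;

(S2) $f$ belongs to the ideal $(h,y-\ell )^n$.}
\end{defi}

Expanding in powers of $y-\ell$, one sees that (S2) holds exactly when
\begin{equation}\label{F}
F(u,v,z)=h^{-n}f(u,v,\ell +hz)
\end{equation}
is a polynomial. Note that $p_0=(-1)^nQ_0$, because $p_0$ is a constant
multiple of $Q_0$ and is congruent to $(-\ell )^n$ modulo $h$. By
Lemma~\ref{mult}, a product of spectral polynomials for two relations (with
the same $c$ and $\xi _i$) is a spectral polynomial for their sum. By
(\ref{rel}), a datum of size $1$ has the spectral polynomial $y-Q_0$.

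\begin{lm}\label{det}
If $X_1,\ldots ,X_k$ satisfy (\ref{eq}), then the datum formed by $c$ and
their columns has a spectral polynomial.
\end{lm}

{\em Proof:} Let $A=\ell I+hB$ be the product (\ref{pencil}), and put
$f=\det (yI-A)$. Then $F=\det (zI-B)$, whence (S2). Up to sign, $p_t$ is a
sum of minors of $A$ of order $n-t$. By the Cauchy-Binet formula and fact b)
they are divisible by $Q_t$.\eop

\section{The reflection}\label{reflection}
\subsection{Reflection of data}

Let $D$ be a datum and let $S$ be any set of $k$ of its indices. In this
section $j$ runs over $S$ and $i$ over the remaining indices. Put
\[ r_j=n-m_j,\qquad N=\sum r_j=\sum m_i,\qquad \lambda =c^{-1}\prod \xi _j.\]
The {\em reflection} $D'$ of $D$ in $S$ keeps the pairs $(\xi _i,m_i)$ and has
\[ n'=N-n,\qquad m'_j=n'-r_j,\qquad \xi '_j=\xi _j\lambda ^{-1},\qquad
c'=c\lambda ^{2-k}.\]
Then $\lambda '=\lambda ^{-1}$ and $D''=D$.

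Let $\sigma$ be the vector with $\sigma _0=\sigma _j=1$, $\sigma _i=0$. Its
value for $D$ is $\lambda$. For a vector $e$ put
\begin{equation}\label{refl}
e'=e+\kappa (e)\sigma ,\qquad \kappa (e)=(k-2)e_0-\sum e_j.
\end{equation}
As $\kappa (\sigma )=-2$, we have $\kappa (e')=-\kappa (e)$. So (\ref{refl})
is a linear involution, and it takes $m$ to $m'$. The value of $e'$ for $D'$
is the value of $e$ for $D$ times $\lambda ^{\kappa (e)+\kappa (e')}=1$. Hence
{\em (\ref{refl}) maps the relations of $D$ onto those of $D'$}. In particular
$D'$ is a datum as soon as $n'\geq 1$ and all $r_j,m_i\leq n'$.

\subsection{Reflection of spectral polynomials}

\begin{prop}\label{swap}
Let $D$ have a spectral polynomial $f$. Suppose that $\lambda \neq 1$, and
that $m'_j\geq m_i$ whenever $\xi '_j=\xi _i$. Then $D'$ is a datum and has a
spectral polynomial.
\end{prop}

{\em Proof:} We rewrite $f$ as a form $G$ in two plane vectors $\va =(u,v)$
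and $\vb$, and then exchange their roles.

$1^0$. Put $L=\prod L_j$, $P=\prod L_j^{m_j}$ and $g_t=p_tL^t/P$. By (S1),
$g_t$ is a form of degree $N$, and
\begin{equation}\label{ends}
\prod L_i^{(m_i-t)_+}\mbox{ divides }g_t,\qquad
\prod L_j^{(r_j-t)_+}\mbox{ divides }g_{n-t}.
\end{equation}
Also $g_0\neq 0$ and $g_n\neq 0$. Set
$g(\va ;w_0,w_1)=\sum g_t(\va )w_0^{n-t}w_1^t$.

$2^0$. Let $T\va =(u,\lambda v)$ in the multiplicative version and
$T\va =(u+\lambda v,v)$ in the additive one. Write $[~,~]$ for the
determinant of two plane vectors. Then $[\va ,T\va ]$ is a non-zero constant
times $h$, and $L_j\circ T^{-1}=L'_j$. Modulo $h$ the form $L$ equals
$u^k+c\lambda v^k$, resp.\ $u^k+(c+\lambda )u^{k-1}v$. Therefore
\begin{equation}\label{key}
L\cdot \va \equiv \ell \cdot T\va \pmod h.
\end{equation}
Define
\[ G(\va ,\vb )=[\va ,T\va ]^{-n}\,g(\va ;U,V),\qquad
U=[\vb ,T\va ],\quad V=[\vb ,\va ].\]
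This is a polynomial. Indeed, by (S2), $Pg(\va ;U,V)=U^nf(\va ,LV/U)$ lies in
$(h,LV-\ell U)^n$. By (\ref{key}), $h$ divides $LV-\ell U$; and $h$ is prime
to $P$. The polynomial $G$ is homogeneous of degree $n'$ in $\va$ and $n$ in
$\vb$, and
\[ G(\va ,w_0\va -w_1T\va )=g(\va ;w_0,w_1).\]
In particular $G\neq 0$, so $n'\geq 0$.

$3^0$. Exchange the arguments of $G$, i.e.\ define forms $g'_t$ of degree $N$
by
\[ G(w_0\va -w_1T^{-1}\va ,\va )=g'(\va ;w_0,w_1)=
\sum _{t=0}^{n'}g'_t(\va )w_0^{n'-t}w_1^t.\]
Put $\Delta =\det T$. The matrix $w_0I-w_1T$ has adjugate
$H=w_0I-\Delta w_1T^{-1}$ and determinant
$\chi =w_0^2-({\rm tr}\,T)w_0w_1+\Delta w_1^2$. Hence
\[ g(H\va ;w_0,w_1)=G(H\va ,\chi \va )=\chi ^n\,g'(\va ;w_0,\Delta w_1).\]
Read this identity first as one of power series in $w_1$, with $w_0=1$, and
then as one of power series in $w_0$, with $w_1=1$. Both times $\chi$ is
invertible. The constant term of $H$ is $I$ the first time and
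$-\Delta T^{-1}$ the second time. So $g'_0\neq 0$, $g'_{n'}\neq 0$, and
Lemma~\ref{mult} transforms (\ref{ends}) into the statement that $g'_t$ is
divisible by each of the forms
\[ \prod L_i^{(m_i-t)_+}\qquad \mbox{and}\qquad \prod (L'_j)^{(t-m'_j)_+}.\]
These two forms are coprime, since a common factor would require
$\xi '_j=\xi _i$ and $m'_j<t<m_i$. Thus their product divides $g'_t$.

$4^0$. For $t=0$ the first form already has degree $N$, so all $m'_j\geq 0$.
For $t=n'$ the second one has degree $N$, so all $m_i\leq n'$. As
$\sum m_i=n+n'>0$, we get $n'\geq 1$. Thus $D'$ is a datum.

Put $L'=\prod L'_j$, $P'=\prod (L'_j)^{m'_j}$ and $f'=P'\sum g'_t(y/L')^t$.
By $3^0$ this is a polynomial satisfying (S1) for $D'$. It is homogeneous of
degree $kn'$, and the coefficient of $y^{n'}$ is a non-zero constant. Moreover,
\[ (L')^{n'}f'=P'\,G(L'\va -yT^{-1}\va ,\va ).\]
For $y=\ell '+hz$ the first argument of $G$ is divisible by $h$, by
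(\ref{key}) for $D'$. This gives (S2). So a constant multiple of $f'$ is a
spectral polynomial of $D'$.\eop

\begin{cor}\label{up}
Let $D$ and $D'$ be data with $n'<n$. Suppose that $m_j\geq m_i$ whenever
$\xi _j=\xi _i$. If $D'$ has a spectral polynomial $f'$, then $D$ has one.
\end{cor}

{\em Proof:} If $\lambda \neq 1$, apply the proposition to $D'$. If
$\lambda =1$, then $D$ and $D'$ differ only in their relations
$m=m'+(n-n')\sigma$, and $\sigma$ is a relation of size $1$. Take
$(y-L)^{n-n'}f'$.\eop

\subsection{The map $\Psi$ as a reflection}\label{chain}

Suppose that the indices of a datum $D_0$ form groups $I_1,\ldots ,I_k$, the
non-zero heights in $I_j$ being those of $J_j$. Let $S$ consist of one index
of greatest height from each group. The numbers $r_j$ are then those of the
Introduction, and $(\beta _n)$ says that all $m'_j\geq 0$. By fact c), the
reflection in $S$ changes the heights exactly as $\Psi$ does. Thus the
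iteration of $\Psi$ gives a chain of data $D_0,D_1,\ldots ,D_s$ of sizes
$n_0,n_1,\ldots ,n_s$, each a reflection of the preceding one. Conditions
{\em i)} and {\em ii)} depend only on their heights.

\section{Proof of the sufficiency in Theorem \protect\ref{main}}
\label{sufficiency}
\subsection{Deduction from three lemmas}

We state three lemmas here and prove them in the following subsections. The
first two concern an arbitrary datum, with no groups of indices.

\begin{lm}\label{interp}
Let $S$ consist of $k$ indices of greatest heights. If $N\geq 2n$, then $D$
has a spectral polynomial.
\end{lm}

The hypothesis is stronger than $(\omega _n)$, because several of the $k$
greatest heights may belong to one class. To bridge the gap put
\[ \Omega (D)=\sum _{t=0}^{n-1}\Bigl\lfloor \frac{1}{n}
\sum _{m_i\leq t}m_i\Bigr\rfloor .\]
A group $I_j$ contributes $n$ to the inner sum for each of the $r_j$ values
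$t\geq n-r_j$. Hence $(\omega _n)$ implies $\Omega (D)\geq 2n$.

\begin{lm}\label{omega}
Every datum with $\Omega (D)\geq 2n$ has a spectral polynomial.
\end{lm}

\begin{lm}\label{matrices}
Let the datum $D$ be formed by $c$ and the columns of classes
$C_1,\ldots ,C_k$, no two of which have a common eigenvalue. Suppose that no
relation of $D$ satisfies (\ref{small}). If $D$ has a spectral polynomial,
then (\ref{eq}) has a solution with $X_j\in C_j$.
\end{lm}

Now let the eigenvalues be generic and let {\em i)} and {\em ii)} hold.

$1^0$. Take $\theta _1,\ldots ,\theta _k\in \GG$. Replace $\xi _i$ by
$\theta _j\xi _i$ for $i\in I_j$, and $c=1$ by $\theta _1\cdots \theta _k$.
This multiplies $X_j$ by a scalar (resp.\ adds a scalar to it), so it does not
affect the solvability of (\ref{eq}). The value of a balanced vector does not
change. The value of any other vector is a non-constant function of the
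$\theta _j$. There are countably many vectors, so we can choose the
$\theta _j$ such that {\em every relation is balanced}. Call the resulting
datum $D_0$. By genericity none of its relations satisfies (\ref{small}).

$2^0$. Consider the chain $D_0,\ldots ,D_s$ of Subsection~\ref{chain}. Its
vectors $\sigma$ are balanced. Hence, by (\ref{refl}), every relation of every
$D_{\nu}$ is balanced. An equality $\xi _i=\xi _{i'}$ between different groups
would be an unbalanced relation, so it never occurs. Inside a group, the index
put in $S$ has the greatest height. Thus Corollary~\ref{up} applies to every
step of the chain.

$3^0$. By {\em ii)}, either $n_s=1$ or $\Omega (D_s)\geq 2n_s$. In both cases
$D_s$ has a spectral polynomial (in the second by Lemma~\ref{omega}). By $2^0$
so do $D_{s-1},\ldots ,D_0$. Lemma~\ref{matrices} provides the matrices, and
their tuple is irreducible by genericity.\eop

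\subsection{Proof of Lemma \protect\ref{interp}}

$1^0$. We use induction on $n$. If $\vartheta m$ is a relation for some
$0<\vartheta <1$, then $\vartheta m$ and $(1-\vartheta )m$ define smaller data
satisfying the hypothesis, and we multiply their spectral polynomials. So
assume that there is no such $\vartheta$.

For real $t\in [0,n]$ put
\[ \delta (t)=k(n-t)-\sum _i(m_i-t)_+.\]
For integer $t$ this is the degree which $p_t/Q_t$ must have. The function
$\delta$ is concave and vanishes at $0$ and $n$. If $\tau$ is the $k$-th
greatest height, then $\delta (\tau )=N\geq 2n$. So $0<\tau <n$, and
$\delta >0$ on $(0,n)$.

Modulo $h$, the binary forms of any positive degree make up a space of
dimension $2$, and multiplication by $Q_t$ or by $\ell$ is injective.

$2^0$. Let ${\cal M}=(h,y-\ell )^n$. For $\nu =1,\ldots ,n$ we construct a
homogeneous $f=y^n+\cdots$ which satisfies (S1) and lies in
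${\cal M}+(h^{\nu})$. For $\nu =n$ it is a spectral polynomial.

For $\nu =1$ we need multiples $p_t$ of $Q_t$ congruent to
$\binom{n}{t}(-\ell )^{n-t}$ modulo $h$. For $0<t<n$ they exist because
$\delta (t)\geq 1$. For $t=0$ take $(-1)^nQ_0$, see (\ref{rel}).

$3^0$. Let $1\leq \nu <n$ and $f\equiv h^{\nu}g$ modulo ${\cal M}$, with $g$
homogeneous of degree $kn-2\nu$. Put $b=n-\nu$. It is enough to find forms
$q_t$ of degrees $\delta (t)-2\nu$, $0<t<n$, such that
\begin{equation}\label{corr}
g\equiv \sum Q_tq_ty^t\quad \mbox{modulo }(h,(y-\ell )^b),
\end{equation}
for then $f-h^{\nu}\sum Q_tq_ty^t$ lies in ${\cal M}+(h^{\nu +1})$. Modulo
$(h,(y-\ell )^b)$, the homogeneous polynomials of degree $kn-2\nu$ make up a
space $W$ of dimension at most $2b$.

Put $t_0=\tau \nu /n$ and $t_1=t_0+b$. Then $0<t_0<\tau <t_1<n$. By concavity,
$\delta \geq 2\nu$ at $t_0$ and $t_1$, and $\delta >2\nu$ between them. So one
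of two cases occurs.

A) There are $b$ consecutive integers $t$ with $\delta (t)>2\nu$.

B) The numbers $t_0$, $t_1$ are integers and
$\delta (t_0)=\delta (t_1)=2\nu$.

In (\ref{corr}) let $t$ run over these $b$ integers in case A), and over
$t_0,\ldots ,t_1$ in case B). Either way the families $(q_t)$, taken modulo
$h$, make up a space of dimension $2b$. It remains to show that this space
maps injectively to $W$.

$4^0$. Suppose it does not. Then $\sum Q_tq_ty^t\equiv (y-\ell )^b\phi$ modulo
$h$, with $\phi \not\equiv 0$. The highest and the lowest power of $y$ on the
right differ by at least $b$. So we are in case B), and $\phi \equiv qy^{t_0}$
for a binary form $q$. The extreme coefficients give
$q_{t_1}Q_{t_1}\equiv q$ and $q_{t_0}Q_{t_0}\equiv (-\ell )^bq$, where
$q_{t_0}$, $q_{t_1}$ are constants. Since $Q_{t_0}/Q_{t_1}$ and $\ell ^b$ are
monic in $u$, it follows that
\[ Q_{t_0}/Q_{t_1}\equiv \ell ^b\pmod h.\]
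On the other hand, in case B) concavity forces $\delta$ to be linear on
$[0,\tau ]$ and on $[\tau ,n]$. So every $m_i$ is $0$, $\tau$ or $n$, and
therefore $Q_{t_0}/Q_{t_1}=\prod L_i^{bm_i/n}$. By (\ref{rel}), $(b/n)m$ is a
relation. This contradicts $1^0$.\eop

\subsection{Proof of Lemma \protect\ref{omega}}

$1^0$. We use induction on $n$. Let $S$ consist of $k$ indices of greatest
heights. As in Section~\ref{reflection}, $j$ runs over $S$ and $i$ over the
other indices; thus $m_i+r_j\leq n$. By Lemma~\ref{interp} we may assume that
$N<2n$, i.e.\ $n'<n$. By Corollary~\ref{up} it suffices to show that $D'$ is a
datum with $\Omega (D')\geq 2n'$.

Introduce two non-increasing functions with values in $[0,N]$:
\[ \mu (t)=\sum _{m_i>t}m_i,\qquad \rho (t)=\sum _{r_j>t}r_j.\]
If $t+t'=n-1$, then the heights of $D$ not exceeding $t$ add up to
$N-\mu (t)-\rho (t')+n\cdot \# \{ j:r_j>t'\}$. Consequently
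\begin{equation}\label{Om}
\Omega (D)=N+\sum _{t+t'=n-1}\Bigl\lfloor
\frac{N-\mu (t)-\rho (t')}{n}\Bigr\rfloor \qquad (t,t'\geq 0).
\end{equation}

$2^0$. Each term of this sum is at most $1$, and the sum is at least
$2n-N=n-n'$. So at least $n-n'$ pairs $(t,t')$ satisfy
$\mu (t)+\rho (t')\leq n'$. Let $a$ be the least $t$ and $b$ the least $t'$
among these pairs. There are at most $n-a-b$ such pairs, whence
\[ a+b\leq n',\qquad \mu (a)\leq n',\qquad \rho (b)\leq n'.\]
Each $m_i$ is either at most $a$ or a summand of $\mu (a)$, so $m_i\leq n'$.
Likewise $r_j\leq n'$. As $\sum r_j=n+n'>0$, we have $n'\geq 1$. Thus $D'$ is
a datum.

$3^0$. Formula (\ref{Om}) holds for $D'$, with $n'$ in place of $n$ and with
the same $N$, $\mu$, $\rho$. If $t+t'=n'-1$, then $t\geq a$ or $t'\geq b$. So
$\mu (t)+\rho (t')\leq N+n'$, and every term of the sum is at least $-1$. A
term can be negative only if both $\mu (t)$ and $\rho (t')$ are non-zero,
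i.e.\ if $n'-\max r_j\leq t<\max m_i$. Since $m_i+r_j\leq n$, there are at
most $n-n'$ such $t$. Hence $\Omega (D')\geq N-(n-n')=2n'$.\eop

\subsection{Proof of Lemma \protect\ref{matrices}}

$1^0$. {\em The polynomial $F$ of (\ref{F}) is irreducible.} It is monic in
$z$, and homogeneous if $\deg z=k-2$. A proper factor $F_1$ could be taken
with the same two properties and of degree $e_0$ in $z$, where $0<e_0<n$. Then
$h^{e_0}F_1(u,v,(y-\ell )/h)$ divides $f$ and is congruent to
$(y-\ell )^{e_0}$ modulo $h$. Setting $y=0$, we find a divisor
$\prod L_i^{e_i}$ of $Q_0$ congruent to $\ell ^{e_0}$. By (\ref{rel}) this is
a relation satisfying (\ref{small}), which is excluded.

From now on put $u=x$, $v=1$. The ring $R=\CC [x,z]/(F)$ is a domain, and its
element $y=\ell +hz$ satisfies $\sum p_ty^t=0$. Let $E_j$ be the
$\CC [x]$-module ${\rm coker}(xI+X)$, $X\in C_j$. It has dimension $n$ and
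determines the class $C_j$.

$2^0$. {\em There are ideals $\Lambda _0\supset \cdots \supset \Lambda _k$ of
finite codimension in $R$ such that}
\begin{equation}\label{ideals}
\Lambda _k=y\Lambda _0,\qquad \Lambda _{j-1}/\Lambda _j\cong E_j~~
\mbox{as $\CC [x]$-modules}.
\end{equation}
The ring $R[1/h]$ has the basis $1,y,\ldots ,y^{n-1}$ over $\CC [x,1/h]$. Let
$M$ be the span of the elements $Q_{t+1}y^t$, $0\leq t<n$. Then $yM$ is
spanned by the $Q_ty^t$ with $0<t\leq n$. By (S1), $\sum p_ty^t=0$ is a linear
dependence between the $Q_ty^t$, $0\leq t\leq n$, and its first and last
coefficients are $\pm 1$. So $yM$ is also spanned by the $Q_ty^t$ with
$0\leq t<n$. Thus $yM\subset M$, i.e.\ $M$ is an ideal of $R[1/h]$, and
\[ M/yM\cong \bigoplus _{t=0}^{n-1}\CC [x]/(Q_t/Q_{t+1})\cong
E_1\oplus \cdots \oplus E_k.\]
The second isomorphism comes from fact b), the spectra of the classes being
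disjoint. For the same reason each $E_j$ is a sum of generalized eigenspaces
of $x$, hence an $R$-submodule.

Let $\Lambda _0$ be the ideal of $R$ generated by the $Q_{t+1}y^t$,
$0\leq t<n$. As $h$ is prime to $\ell$, it is invertible in $R/yR$. So
$\Lambda _0/y\Lambda _0=M/yM$. Let $\Lambda _j$ be the preimage of
$E_{j+1}\oplus \cdots \oplus E_k$ in $\Lambda _0$. The ideal $\Lambda _k$
contains $y^n$, hence also $Q_0^n$, so its codimension is finite.

$3^0$. Let $R_d$ be the span of the monomials $x^az^b$ with
$a+(k-2)b\leq d$. Those with $b<n$ form a basis of it. So for large $d$ the
space $R_{d+1}/R_d$ has dimension $n$, and multiplication by $x$ maps it
isomorphically onto $R_{d+2}/R_{d+1}$. Fix $d$ so large that this holds from
$d$ on and that $\Lambda _j+R_{d+j}=R$ for all $j$. We show that {\em the
ideals can be chosen so that, besides (\ref{ideals}),}
\begin{equation}\label{direct}
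R=\Lambda _j\oplus R_{d+j},\qquad j=0,\ldots ,k.
\end{equation}

The spaces $W_j=\Lambda _j\cap R_{d+j}$ all have the same dimension, because
$\dim R_{d+j}$ and ${\rm codim}\,\Lambda _j$ both grow by $n$ at each step.
Suppose that it is positive, and pick a non-zero element in each $W_j$. Their
product is non-zero, so by the Nullstellensatz it lies outside some maximal
ideal ${\cal P}$, and $R/{\cal P}=\CC$. Replace each $\Lambda _j$ by
${\cal P}\cap \Lambda _j={\cal P}\Lambda _j$. This is a hyperplane in
$\Lambda _j$, and together with $W_j$ it spans $\Lambda _j$. So (\ref{ideals})
and the equalities $\Lambda _j+R_{d+j}=R$ persist, while $\dim W_j$ drops by
one. Repeating this we reach (\ref{direct}).

$4^0$. Let $\psi$ be a row of $n$ elements representing a basis of
$R_{d+1}/R_d$. Let $\psi _j$ be the component of $x^j\psi$ in $\Lambda _j$
under (\ref{direct}). For $a\geq 1$, (\ref{direct}) identifies
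$\Lambda _j\cap R_{d+j+a}$ with $R_{d+j+a}/R_{d+j}$. So the entries of
$\psi _j,x\psi _j,\ldots ,x^{a-1}\psi _j$ form a basis of this space. In
particular $\psi _j$ is a basis of $\Lambda _j$ over $\CC [x]$. We draw three
conclusions.

The entries of $\psi _j-x\psi _{j-1}$ lie in $\Lambda _{j-1}\cap R_{d+j}$. So
$\psi _j=\psi _{j-1}(xI+X_j)$ with a constant matrix $X_j$. The cokernel of
$xI+X_j$ is $\Lambda _{j-1}/\Lambda _j\cong E_j$, whence $X_j\in C_j$.

Since $y-x^k\in R_{k-1}$, the entries of $\psi _k-y\psi _0$ lie in
$\Lambda _k\cap R_{d+k}=0$. So $\psi _k=y\psi _0$.

The entries of $z\psi _0$ lie in $\Lambda _0\cap R_{d+k-1}$. So
$z\psi _0=\psi _0B(x)$, where $B$ is a matrix polynomial of degree at most
$k-2$.

Together these give $(xI+X_1)\cdots (xI+X_k)=\ell I+hB(x)$. Comparing the
constant terms (resp.\ the coefficients of $x^{k-1}$) we obtain
(\ref{eq}).\eop

\section{Proof of the necessity in Theorem \protect\ref{main}}
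\label{necessity}

Let $X_1,\ldots ,X_k$ be an irreducible solution with generic eigenvalues, and
let $(\xi _i,m_i)$ be its columns. Here $c=1$.

$1^0$. Consider the map $(g_j)\mapsto \prod g_jX_jg_j^{-1}$ from
$GL(n,\CC )^k$ to $SL(n,\CC )$, resp.\ the map
$(g_j)\mapsto \sum g_jX_jg_j^{-1}$ to $sl(n,\CC )$. Its differential at the
identity sends $(Z_j)$ to
\[ \sum (\Pi _{j-1}Z_j\Pi _{j-1}^{-1}-\Pi _jZ_j\Pi _j^{-1}),\qquad
\mbox{resp.}\qquad \sum (Z_jX_j-X_jZ_j),\]
where $\Pi _0=I$ and $\Pi _j=X_1\cdots X_j$. Let $Y$ be orthogonal to the
image with respect to the trace form. Then
$\Pi _{j-1}^{-1}Y\Pi _{j-1}=\Pi _j^{-1}Y\Pi _j$, resp.\ $X_jY=YX_j$, for all
$j$. In both versions $Y$ commutes with all $X_j$, so it is scalar by Schur's
lemma. Thus the differential is onto $sl(n,\CC )$. By the implicit function
theorem, any nearby matrices $\tilde{X}_j$ with $\prod \det \tilde{X}_j=1$
(resp.\ $\sum {\rm tr}\,\tilde{X}_j=0$) have conjugates satisfying (\ref{eq}).

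$2^0$. Write each $X_j$ as in fact a), in a basis of its own. Obtain
$\tilde{X}_j$ by replacing every $\xi _i$ on the diagonal by
$\xi _i\exp (\varepsilon _i)$, resp.\ $\xi _i+\varepsilon _i$, where the
$\varepsilon _i$ are small and $\sum m_i\varepsilon _i=0$. Call the new datum
$D_0$. The value of a vector not proportional to $m$ is a non-constant
function of $(\varepsilon _i)$. So we can choose the $\varepsilon _i$ such
that no such vector is a relation. The value of a vector $\vartheta m$ does
not change. If it were a relation with $\vartheta \notin {\bf Z}$, then
$(\vartheta -\lfloor \vartheta \rfloor )m$ would be a balanced relation
satisfying (\ref{small}), contrary to genericity. Thus {\em the only relations
of $D_0$ are the integer multiples of $m$}.

In particular the new $\xi _i$ are distinct. So the $\tilde{X}_j$ are
diagonalizable and their columns form $D_0$. By $1^0$ and Lemma~\ref{det},
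$D_0$ has a spectral polynomial.

$3^0$. The heights of $D_0$ are those of the given classes. Consider the chain
of Subsection~\ref{chain}. Suppose that $n_{\nu}>1$, that $D_{\nu}$ has a
spectral polynomial, and that its only relations are the integer multiples of
its vector $m$. Choose $S$ as in that subsection. An equality $\lambda =1$, or
$\xi '_j=\xi _i$ with $j\in S$, $i\notin S$, would be a relation with $e_0=1$.
There is no such relation, so Proposition~\ref{swap} applies. It shows that
all $m'_j\geq 0$, which is $(\beta _{n_{\nu}})$, and that the reflected datum
has a spectral polynomial. By (\ref{refl}), the only relations of the
reflected datum are the integer multiples of $m'$.

By induction, $(\beta _{n_{\nu}})$ holds whenever $n_{\nu}>1$. For $\nu =0$
this is {\em i)}. It also shows that the iteration of $\Psi$ can stop only
because $n_s=1$ or because $(\omega _{n_s})$ holds, which is {\em ii)}.\eop

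\end{document}
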